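\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\newcommand{\h}{\mathfrak h}
\newcommand{\g}{\mathfrak g}
\newcommand{\T}{\mathcal T}
\newcommand{\Sb}{\mathcal S}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathbb F}

\title{Solving the constraints of the $\mathcal N=1$ curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The coefficients of the $\mathcal N=1$ curve of a class $\mathcal S$ theory obey nonlinear constraints whose complexity grows quickly with the rank. We solve them for every simple Lie algebra. Once the curve of the first Higgs field is fixed, however singular it is, the solutions are parameterized by an explicit vector space. If that field is generically regular semisimple, the whole system reduces to as many equations as the rank, which for $SU(N)$ form one resultant identity. We then find the dimension of the space of solutions and, apart from some cases of small degree, its largest branches. For the Maldacena--Nunez theory in genus $g$ the dimension is $(g-1)\nu+2$, where $\nu$ is the number of positive roots. At large $N$, irreducible curves that do not lie in a line subbundle have at most half as many moduli as the largest branch.}

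\begin{document}
\maketitle

\section{Introduction}

Much of the infrared physics of an $\mathcal N=1$ class $\mathcal S$ theory is encoded in the joint spectrum of two commuting Higgs fields $\Phi_1,\Phi_2$ on a Riemann surface $\Sigma$, valued in line bundles $L_1,L_2$ \cite{Xie13,BGMT,XY,Yon}. With one Higgs field the coefficients of the spectral curve are independent, and Riemann--Roch counts the moduli. With two fields they are not independent.

Xie \cite{Xie} presented the $A_{N-1}$ curve as $N+1$ Cayley--Hamilton equations, whose coefficients are constrained by the trace identities of commuting matrices. He listed constraints for $N\le4$ and solved them in $SU(2)$ and $SU(3)$ examples. He asked whether they can be simplified in higher rank, and he left open the structure of their solution space for the Maldacena--Nunez theory \cite{MN}.

The closest earlier result on that space is due to Xie and Yonekura \cite{XY}. For $SU(N)$ without punctures, and assuming that the curve of $\Phi_1$ is smooth, they showed that the eigenvalues of $\Phi_2$ are a constant multiple of those of $\Phi_1$. They also counted the moduli of a single field. All other branches lie over singular curves, where their argument does not apply. The solution space is an instance of the spectral base of Chen and Ng\^o \cite{CN}, and it was studied for $SL_2$ in \cite{GGN}. To our knowledge its dimension has not been determined in general.

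A list of all branches cannot be expected. For $\Sigma=\mathbb P^1$ and $L_1=L_2=\mathcal O(1)$, it would classify all families of curves in $\mathbb P^3$. In that one case the dimension is known, by a theorem of Eisenbud and Harris \cite{EH}. Here we solve the constraints and compute the dimension in arbitrary genus and for every simple Lie algebra.

Let $\g$ be simple of rank $r$, with Cartan subalgebra $\h$, Weyl group $W$, and Casimirs $p_1,\dots,p_r$ of degrees $2=d_1<d_2\le\dots\le d_r$. The coefficients of the $\mathcal N=1$ curve are defined by
\begin{equation}
p_j(\Phi_1+t\Phi_2)=\sum_{k=0}^{d_j}f_{j,k}\,t^k,\qquad f_{j,k}\in H^0(\Sigma,L_1^{d_j-k}L_2^k).\label{coef}
\end{equation}
The constraints are all the polynomial identities which these coefficients obey for commuting pairs. Let $B$ be the variety of holomorphic solutions. We call its irreducible components branches. We write $(v,w)$ for the joint eigenvalues, and
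\begin{equation}
u_j=f_{j,0},\qquad u_j'=f_{j,1},\qquad u''_j=f_{j,d_j}.
\end{equation}

\medskip\noindent\textbf{Theorem 1.} {\it Let $\Sigma$ be compact and let $L_1,L_2$ be arbitrary.
\begin{enumerate}
\item For every $u$, the solutions with $f_{j,0}=u_j$ are parameterized bijectively, by a polynomial map, by the vector space \eqref{fibre} below.
\item If the discriminant of $u$ is not identically zero, then $(u,u',u'')$ extends to a solution exactly when the $r$ equations \eqref{req} hold. The extension is unique.
\item Every solution comes from a commuting pair of holomorphic Higgs fields on a principal bundle.
\end{enumerate}}

For the dimension we use the Calabi--Yau condition. Let $\Sigma$ have genus $g$, let $\ell_i=\deg L_i$, and assume
\begin{equation}
L_1L_2=K(D+D'),\qquad \ell_1\ge\ell_2,\qquad \ell_1\ge1. \label{CY}
\end{equation}
Here $D$ consists of $n$ distinct points at which the values of all $u_j$ are prescribed, and $B$ now includes this condition. These points are full punctures of $\Phi_1$ with fixed masses. The effective divisor $D'$ accounts for any other poles, whose polar parts are left free. Both divisors may be empty. Put
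\begin{equation}
a_j=h^0\big(L_1^{d_j}(-D)\big),\qquad a=\sum_{j=1}^r a_j .
\end{equation}

\medskip\noindent\textbf{Theorem 2.} {\it Assume \eqref{CY} and $r\ge2$.
\begin{itemize}
\item[A.] If $2(\ell_1-\ell_2)\ge n+2$, then $\dim B=a$, and $w=0$ is the only branch of this dimension. For $n=0$ the hypothesis is just $\ell_1>\ell_2$.
\item[B.] If $n=0$ and $L_1\cong L_2$, then $\dim B=a+1$. If moreover $(d_2-2)\ell_1\ge3$, the only branch of this dimension is the one on which $v$ and $w$ are linearly dependent over $\mathbb C$.
\item[C.] If $n=0$, $\ell_1=\ell_2$, $L_1\not\cong L_2$ and $(d_2-2)\ell_1\ge5$, then $\dim B=a$. The branches of this dimension are $w=0$ and $v=0$.
\end{itemize}}

For $SU(N)$ a solution is an $N$-sheeted curve in $L_1\oplus L_2$. We call it planar if it lies in a line subbundle. The branches in Theorem 2 are planar, of dimension $\ell_1N^2/2+O(N)$.

\medskip\noindent\textbf{Theorem 3.} {\it Assume \eqref{CY} with $\g=\mathfrak{sl}_N$. Any family of reduced, irreducible, non-planar curves has dimension at most
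\begin{equation}
\tfrac14\ell_1N^2+(N-1)(\ell_1+3-g).\label{gap}
\end{equation}
The leading term is attained for large even $N$ if $\ell_2>0$ and $L_2^2$ has a section with simple zeros.}

\medskip
As a consequence we obtain the exact dimension, for all sufficiently large $N$, with any number of massless full punctures of both types.

Section 2 solves the constraints. Section 3 proves Theorem 2 and gives examples. Section 4 treats large $N$, and section 5 lists what remains open. The appendices construct the Higgs fields and settle one case in genus two.

\section{Solving the constraints}

\subsection{The curve for a simple Lie algebra}

The semisimple parts of two commuting elements of $\g$ can be conjugated simultaneously into $\h$, and the coefficients \eqref{coef} depend only on these parts. So the possible values of the coefficients at a point form the image $Y$ of the map
\begin{equation}
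(x,y)\in\h\oplus\h\ \longmapsto\ \big(p_j(x+ty)\big)_{j=1}^r .
\end{equation}
This map is weighted homogeneous and vanishes only at the origin. Hence it is finite and $Y$ is closed.

Its fibres are the $W$-orbits, as is well known (see \cite{LMP}). Indeed, if $x'+ty'\in W(x+ty)$ for all $t$, then one element of $W$ works for two values of $t$, and it sends $(x,y)$ to $(x',y')$.

The constraints therefore say that $f(z)\in Y$ for all $z\in\Sigma$. The $\mathcal N=1$ curve is the set of $(z,v,w)$ such that
\begin{equation}
p_j(v+tw)=\sum_k f_{j,k}(z)\,t^k\qquad\text{for all $j$ and $t$}.
\end{equation}
This is the cameral cover of \cite{Don,CN}. For $\mathfrak{sl}_N$, the $N$ components $(v_i,w_i)$ sweep out the curve of \cite{Xie}.

\subsection{Linearization}

Fix $u$, and let $\F$ be the field of meromorphic functions on $\Sigma$. Choose a solution $v$ of $p_j(v)=u_j$ over the algebraic closure $\overline\F$. Its components generate a Galois extension of $\F$, which corresponds to a smooth connected cover $\pi:C\to\Sigma$ with group $\Gamma$.

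We will repeatedly use the fact that a meromorphic $\h$-valued section with holomorphic Casimirs is bounded, hence holomorphic. In particular, $v$ is a holomorphic section of $\pi^*L_1\otimes\h$.

Let $W_0$ be the stabilizer of the generic value of $v$. It is the Weyl group of the Levi subalgebra left unbroken by $\Phi_1$. Let $\h_0\subset\h$ be its fixed subspace and $r_0=\dim\h_0$. The action of $\Gamma$ on $v$ embeds $\Gamma$ in $N_W(W_0)/W_0$.

By Chevalley's theorem, the $W_0$-invariants on $\h_0^\perp$ are freely generated by $r-r_0$ homogeneous polynomials of degree at least two. By complete reducibility we can choose their span to be stable under $N_W(W_0)$. Together with the orthogonal projection to $\h_0$, they give an equivariant quotient map
\begin{equation}
q:\h\longrightarrow \h/W_0=U_1\oplus U_2\oplus\cdots,\qquad U_1=\h_0 .
\end{equation}
The component in $U_k$ has degree $k$, and $\Gamma$ acts linearly on $U_k$. Define vector bundles on $\Sigma$ by
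\begin{equation}
\U_k=(\pi_*\mathcal O_C\otimes U_k)^\Gamma,\qquad \T=\U_1 .
\end{equation}
Their sections are the equivariant $U_k$-valued functions on $C$, and $\U_k$ has rank $\dim U_k$. We claim that the solutions over $u$ are parameterized by
\begin{equation}
H^0(L_2\otimes\T)\ \oplus\ \bigoplus_{k\ge2}H^0(L_2^k\otimes\U_k).\label{fibre}
\end{equation}

For $x\in\h_0$, the polynomial $p_j(x+ty)$ is $W_0$-invariant in $y$. Hence
\begin{equation}
p_j(x+ty)=\sum_k P_{j,k}\big(x,q(y)\big)\,t^k ,
\end{equation}
where the polynomials $P_{j,k}$ are $\Gamma$-invariant. Given $s$ in \eqref{fibre}, put $f_{j,k}=P_{j,k}(v,s)$. These sections are holomorphic and invariant, so they descend to $\Sigma$. They take values in $Y$ because $q$ is surjective.

Conversely, let $f$ be a solution over $u$. Over $\overline\F$ it comes from a pair which is unique up to $W$, and we may take this pair to be $(v,w)$. Then $w$ is unique up to $W_0$, so $s=q(w)$ is uniquely determined.

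A Galois automorphism fixes $f$, so it acts on $(v,w)$ through an element of $W$. That element represents the corresponding element of $\Gamma$. Thus $s$ is an equivariant meromorphic section on $C$. Finally, $p_j(w)=u''_j$ is holomorphic, so $w$ is bounded and $s$ is holomorphic. This proves part 1 of Theorem 1.

\subsection{Reduction to $r$ equations}

Let $\langle\,,\rangle$ be the invariant form on $\h$. The matrix $G_{ij}=\langle\nabla p_i(v),\nabla p_j(v)\rangle$ is polynomial in $u$, and $\Delta(u)=\det G$ is the discriminant. Suppose $\Delta(u)\not\equiv0$. Then $W_0$ is trivial, and the linear equations $u'_j=\langle\nabla p_j(v),w\rangle$ have the unique solution
\begin{equation}
w=\frac{\omega}{\Delta(u)},\qquad \omega=\sum_{i,k}(\operatorname{adj}G)_{ik}\,u'_i\,\nabla p_k(v).\label{link}
\end{equation}
The expression $p_j(\omega)$ is $W$-invariant in $v$, so it is a universal polynomial $Q_j(u,u')$. Every solution satisfies
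\begin{equation}
Q_j(u,u')=\Delta(u)^{d_j}\,u''_j,\qquad j=1,\dots,r.\label{req}
\end{equation}

Conversely, suppose holomorphic sections $u,u',u''$ satisfy \eqref{req}. Then \eqref{link} is an equivariant meromorphic section with holomorphic Casimirs $u_j''$. So it belongs to $H^0(L_2\otimes\T)$ and defines a solution extending $(u,u',u'')$. This proves part 2. All the other coefficients are automatically holomorphic and obey all the other constraints. Part 3 is proved in appendix \ref{appA}.

\medskip\noindent\textbf{$A_{N-1}$ theory}: Write
\begin{equation}
\det(x-\Phi_1-t\Phi_2)=F(x)-tF_1(x)+O(t^2),\qquad \det(y-\Phi_2)=H(y).
\end{equation}
Then \eqref{link} reads $w_i=F_1(v_i)/F'(v_i)$. This is a form of the link equation of \cite{XY}; see also \cite{Yon}. The system \eqref{req} becomes the single identity
\begin{equation}
\operatorname{Res}_x\big(F,\ yF'-F_1\big)=\operatorname{Res}_x(F,F')\,H(y).
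\end{equation}
For $N=2$, take $F=x^2-\alpha$, $F_1=2\beta$ and $H=y^2-\gamma$. The identity gives the familiar $\beta^2=\alpha\gamma$.

\section{Dimension of the moduli space}

Let $B'\subset B$ be irreducible, and let $Z$ be the closure of its image under $f\mapsto u$. We apply section 2.2 to a general $u\in Z$. The dimension of $B'$ is at most $\dim Z$ plus the dimension of \eqref{fibre}.

When the curve of $\Phi_1$ acquires singularities, the first term tends to fall and the second to rise. We will control both with the same bundle $\T$.

\subsection{Deformations of the first curve}

We first show that
\begin{equation}
\dim Z\le h^0\big(L_1(-D)\otimes\T^\vee\big).\label{tangent}
\end{equation}

The size of the $W$-orbit with Casimirs $u(z)$ is constant outside a hypersurface in $Z\times\Sigma$. Add $Z\times D$ to this hypersurface. Over a small ball around a general point of $Z$, it is a disjoint union of graphs $z=z_\alpha(u)$.

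Away from these graphs, the solutions $v(u,z)$ form an unramified cover, with locally constant stabilizer. A tangent vector $\delta u$ therefore determines a variation $\delta v$ at fixed $z$. It is an equivariant section of $\pi^*L_1\otimes\h_0$, holomorphic outside finitely many points of $C$.

Near a graph, each branch of $v$ is a bounded, hence holomorphic, function of $u$ and $\zeta=(z-z_\alpha(u))^{1/e}$ for some $e$. Thus
\begin{equation}
\delta v=\delta v\big|_{\zeta}-\frac{\delta z_\alpha}{e\,\zeta^{e-1}}\,\partial_\zeta v .
\end{equation}
For a local section $\tau$ of $\T$, the pairing $\langle\tau,\delta v\rangle$ is single valued in $z$ and is $O(|z-z_\alpha|^{-1+1/e})$. It is therefore holomorphic.

At a point of $D$, the position $z_\alpha$ is constant and $v|_{\zeta=0}$ lies in a fixed finite orbit. So $\delta v=O(\zeta)$ there, and the pairing vanishes at that point.

Hence $\delta v\in H^0(L_1(-D)\otimes\T^\vee)$. The linear map $\delta u\mapsto\delta v$ is injective, because $\delta u_j=\langle\nabla p_j(v),\delta v\rangle$. This proves \eqref{tangent}.

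\subsection{Counting the moduli}

\textbf{Slopes}: Define a nondecreasing function by
\begin{equation}
c(x)=\begin{cases}0,&x<0,\\ x/2+1,&0\le x\le 2g-2,\\ \max(g,\,x+1-g),&\text{otherwise.}\end{cases}
\end{equation}
A semistable bundle $E$ of slope $\mu$ satisfies $h^0(E)\le c(\mu)\operatorname{rk}E$. In the middle range this is Clifford's theorem for semistable bundles \cite[Theorem 2.1]{BGN}. In the other ranges it follows from semistability and Riemann--Roch.

The bundle $\pi^*\U_k$ is a subsheaf of a trivial bundle. So $\U_k$ and its subbundles have no positive Harder--Narasimhan slope, and
\begin{equation}
h^0(L_2^k\otimes\U_k)\le c(k\ell_2)\dim U_k .
\end{equation}

\medskip\noindent\textbf{Pairing the two kinds of deformation}: Put $\Lambda=L_1L_2(-D)$ and $\lambda=\deg\Lambda\ge2g-2$. Define
\begin{equation}
b=\sup\big\{c(\mu)+c(\lambda-\mu):\ 0\le\mu\le\max(\ell_2,0)\big\}.
\end{equation}
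For $x\ge0$ we have both $c(x)\le x+1$ and $c(x)\le\max(x/2+1,\,x+1-g)$. Therefore
\begin{equation}
b\le\max\big\{\lambda/2+2,\ \ \lambda+2-g,\ \ c(\max(\ell_2,0))\big\}.\label{bb}
\end{equation}

Let $\Sb\subset\T$ be the smallest subbundle with $H^0(L_2\otimes\Sb)=H^0(L_2\otimes\T)$, and let $\rho$ be its rank. The bundle $L_2\otimes\Sb$ is generically generated by its sections, so its Harder--Narasimhan slopes lie in $[0,\ell_2]$. Also $L_1(-D)\otimes\Sb^\vee=\Lambda\otimes(L_2\otimes\Sb)^\vee$. Summing over the semistable pieces gives
\begin{equation}
I:=h^0(L_2\otimes\Sb)+h^0\big(L_1(-D)\otimes\Sb^\vee\big)\le\rho\, b .
\end{equation}

Now take line bundles $M_i$ and sections $\tau_i\in H^0(M_i\otimes\T)$ which form a basis of $\T/\Sb$ at the generic point. Dualizing gives an inclusion $(\T/\Sb)^\vee\subset\bigoplus_iM_i$. Combining this with \eqref{fibre} and \eqref{tangent}, we get
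\begin{equation}
\dim B'\le I+\sum_{i=1}^{r_0-\rho}h^0\big(L_1M_i(-D)\big)+\sum_{k\ge2}c(k\ell_2)\dim U_k .\label{count}
\end{equation}

\medskip\noindent\textbf{One term for each Casimir}: The gradient $\nabla p_j(v)$ is a section of $L_1^{d_j-1}\otimes\T$. We claim that there is a subset $J\subset\{1,\dots,r\}$ with the following properties.
\begin{itemize}
\item The $\nabla p_j(v)$ with $j\in J$ form a generic basis of $\T$, and $1\in J$ if $v\ne0$.
\item The degrees of the coordinates on $\bigoplus_{k\ge2}U_k$ can be labelled $k_j$, $j\notin J$, so that $2\le k_j\le d_j$.
\end{itemize}

To see this, write the $p_j$ as weighted homogeneous polynomials on $\bigoplus_kU_k$. The map $\h/W_0\to\h/W$ is a local isomorphism at any point whose stabilizer is exactly $W_0$. So its Jacobian does not vanish at the generic value of $v$.

Expand this determinant along the columns belonging to $U_1$. Some minor, with row set $J$, is nonzero together with its complementary minor. The first minor gives the basis. A nonzero term of the second matches each $j\notin J$ with a different coordinate on which $p_j$ depends, so $k_j\le d_j$.

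Suppose $v\neq0$ and $1\notin J$. Then $k_1=2$. Since $\nabla p_1(v)$ is a nonzero multiple of $v$, we can exchange it with some member $j$ of the basis and set $k_j=2$. This proves the claim.

We now choose the $\tau_i$ among these gradients, and include $\nabla p_1(v)$ unless $v$ takes values in $L_1\otimes\Sb$. Let $R\subset J$ be the set of the $\rho$ indices left out. Then \eqref{count} gives
\begin{equation}
\dim B'\le a-\sum_{j\in R}(a_j-b)-\sum_{j\notin J}\big(a_j-c(k_j\ell_2)\big).\label{master}
\end{equation}
We call the summands deficits. The inequality remains valid if $b$ is increased.

\subsection{The largest branches}

Two configurations with $J=\{1,\dots,r\}$ play a special role.

If $R$ is empty, then \eqref{fibre} is zero and $w=0$. We call this the pure configuration.

If $R=\{1\}$, then $\Sb$ is the line spanned by $v$. We call this the collinear configuration. Here $\Sb=L_1^{-1}(A)$, where $A$ is the divisor of zeros of $v$ as a section of $L_1\otimes\T$. Put $\eta=h^0(L_2L_1^{-1})$, which is $1$ if $L_1\cong L_2$ and $0$ otherwise. If $A=0$, then $L_1\cong L_2$ and $w$ is a constant multiple of $v$.

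Suppose instead that $\deg A>0$. Then
\begin{equation}
I=h^0\big(L_2L_1^{-1}(A)\big)+h^0\big(L_1^2(-D-A)\big)\le\min(b,\ \eta+\deg A+a_1).
\end{equation}
The polynomial $\nabla p_2$ has degree at least two, so $\nabla p_2(v)$ vanishes on $2A$. In \eqref{count} we may therefore replace $a_2$ by $h^0(L_1^{d_2}(-D-2A))$. In every case below $L_1^{d_2}(-D)$ is nonspecial, so this number is at most $\max(a_2-2\deg A,\,g)$. Hence
\begin{equation}
\dim B'\le a+\eta+\min(b-a_1-\eta,\ \deg A)-\min(a_2-g,\ 2\deg A).
\end{equation}
In particular,
\begin{equation}
\deg A>0\ \text{ and }\ b-a_1-\eta<a_2-g\quad\Longrightarrow\quad \dim B'<a+\eta .\label{col}
\end{equation}

\medskip\noindent\textbf{Case A}: The degree $2\ell_1-n=\lambda+\ell_1-\ell_2$ is at least $2g$. This is clear if $\lambda\ge2g-1$. If $\lambda=2g-2$, then $\ell_1-\ell_2\ge2$, by parity when $n=0$ and by hypothesis when $n>0$.

It follows that $a_j=d_j\ell_1-n+1-g$ and $a_1\ge g+1$. Any values can be prescribed on $D$, and the solutions with $w=0$ form an affine space of dimension $a$.

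For $j\notin J$ the hypothesis gives $k_j\ell_2\le d_j\ell_1-n-2$. Since $c(e-2)\le e-g$ for integers $e\ge2g$, each such index has deficit at least one.

By \eqref{bb}, $b\le a_1$ unless $n=0$, $\ell_1=g$ and $\ell_2=g-1$. In that case $b\le a_1+\frac12$, and if $g=1$ the definition gives $b=2=a_1$. Since $a_j\ge a_1+\ell_1$ for $j\ge2$, we always have
\begin{equation}
a_1-b\ge-\tfrac12,\qquad a_j-b\ge1\quad(j\ge2).
\end{equation}
So \eqref{master} gives $\dim B'<a$ outside the two special configurations. The collinear one is excluded by \eqref{col}, because $\eta=0$ and $a_2-g\ge2$. Only $w=0$ remains.

\medskip\noindent\textbf{Equal degrees}: Let $n=0$ and $\ell_1=\ell_2=\ell$, so that $\ell\ge\max(1,g-1)$. By \eqref{bb} we may take $b=c(2\ell)+1\ge g+1$. Put $\epsilon=b-a_1$ and $\sigma=a_2-b$. Riemann--Roch gives
\begin{equation}
\begin{array}{lll}
\ell\ge g: & \epsilon=1, & \sigma=(d_2-2)\ell-1,\\
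\ell=g-1:\quad & \epsilon=2-\eta,\quad & \sigma=(d_2-2)\ell-2 .
\end{array}
\end{equation}
In the second line we used $L_1L_2=K$. The loci $v=0$ and $w=0$ both have dimension $a$.

Now suppose $v\ne0$, so that $1\in J$. The deficits are as follows.
\begin{itemize}
\item If $1\in R$, its deficit is $-\epsilon$.
\item Every other index in $R$ has deficit at least $\sigma$.
\item Every $j\notin J$ has nonnegative deficit, because $a_j=c(d_j\ell)$ for $j\ge2$.
\item If $W_0$ is nontrivial, it has a quadratic invariant on $\h_0^\perp$. So some $k_j$ equals $2$, and that index has deficit at least $\sigma+1$.
\end{itemize}
Consequently, if $\sigma\ge0$, then
\begin{equation}
\dim B'\le a+\epsilon,\qquad\text{and}\qquad \dim B'\le a+\epsilon-\sigma\ \text{ outside the special configurations.}\label{eqdeg}
\end{equation}
Note also that $a_2-g\ge\sigma+1$.

\medskip\noindent\textbf{Case B}: Here $\epsilon=\eta=1$. Consider the solutions
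\begin{equation}
\sum_kf_{j,k}t^k=(\alpha+t\beta)^{d_j}\phi_j,\qquad [\alpha:\beta]\in\mathbb P^1,\quad \phi_j\in H^0(L_1^{d_j}).\label{rot}
\end{equation}
They form a closed irreducible subvariety of dimension $a+1$, on which $v$ and $w$ are linearly dependent over $\mathbb C$.

If $\sigma\ge0$, then \eqref{eqdeg} gives $\dim B=a+1$. The only case with $\sigma<0$ is $g=2$, $\ell=1$, $\g=\mathfrak{sl}_N$, which is settled in appendix \ref{appB}.

If $(d_2-2)\ell\ge3$, then $\sigma\ge1$. By \eqref{eqdeg} and \eqref{col}, a branch of dimension $a+1$ must be collinear with $A=0$. So it is \eqref{rot}.

\medskip\noindent\textbf{Case C}: Here $\eta=0$ and $\sigma\ge3>\epsilon$. By \eqref{eqdeg} and \eqref{col}, a branch with $v\neq0$ and dimension at least $a$ must be pure. This completes the proof of Theorem 2.

\subsection{Examples}

Let $\nu=\sum_j(d_j-1)$ be the number of positive roots.

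\medskip\noindent\textbf{Maldacena--Nunez theory}: Take $g\ge2$ and $L_1=L_2=K^{1/2}$. For every complex structure and spin structure,
\begin{equation}
\dim B=(g-1)\nu+2 .
\end{equation}
This is $\frac12(g-1)N(N-1)+2$ for $SU(N)$ and $120(g-1)+2$ for $E_8$. For $g\ge4$ the largest branch is unique. It is swept out from the one-field branch of \cite{XY} by the $SU(2)$ symmetry which rotates $(\Phi_1,\Phi_2)$.

\medskip\noindent\textbf{Unequal twists}: For the theories of \cite{BBBW}, with $\ell_1+\ell_2=2g-2$, $g\geq2$ and $\ell_1>\ell_2$, we get
\begin{equation}
\dim B=\ell_1\nu+\tfrac12 r(\ell_1-\ell_2).
\end{equation}
At $\ell_2=0$ this is the $\mathcal N=2$ value $(g-1)\dim\g$.

\medskip\noindent\textbf{Space curves}: The total space of $\mathcal O(1)\oplus\mathcal O(1)$ over $\mathbb P^1$ is $\mathbb P^3$ minus a line. Adding the four translations to $a+1$ shows that the Chow variety of space curves of degree $N\ge3$ has dimension $N(N+3)/2+3$. This is the $\mathbb P^3$ case of the theorem of \cite{EH}.

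\medskip\noindent\textbf{Sharpness of the uniqueness condition}: In the last example, twisted cubics give a $12-4=8$ dimensional family of non-planar $SU(3)$ solutions. Pull them back to a hyperelliptic surface of genus three, where $\mathcal O(1)$ pulls back to a square root of $K$. Since $(g-1)\nu+2=8$, they give a second largest branch of the Maldacena--Nunez theory. Here $(d_2-2)\ell_1=2$, so the threshold $3$ in case B cannot be lowered.

\section{Large $N$}

In this section $\g=\mathfrak{sl}_N$. Dropping the conditions at $D$ only enlarges $B$, so we derive upper bounds with $n=0$.

We have $b\le2\ell_1+3-g$, and $c(k\ell_1)\le k\ell_1+2-g$ for $k\ge2$. Suppose $\T$ has a generic basis $\tau_i\in H^0(M_i\otimes\T)$ with $\deg M_i\le m_i\ell_1$ and $m_i\ge1$. Choosing a basis of $\T/\Sb$ among the $\tau_i$, we obtain from \eqref{count}
\begin{equation}
\dim B'\le\ell_1\Big(\sum_im_i+\sum_{k\ge2}(k-1)\dim U_k\Big)+(N-1)(\ell_1+3-g).\label{crude}
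\end{equation}
With the basis of gradients, the first bracket is at most $N(N-1)/2$.

\subsection{Non-planar curves}

Let the curve be reduced, irreducible and non-planar. Its function field $\mathbb E=\F(v,w)$ has degree $N$ over $\F$. The traceless elements $v,w$ are linearly independent over $\F$. Let $e\ge2$ be the degree of $v$, which divides $N$.

Suppose first that $e\le N/2$. Then $W_0=(S_{N/e})^e$, and the traceless parts of $v,\dots,v^{e-1}$ form a generic basis of $\T$. The first bracket in \eqref{crude} is
\begin{equation}
\frac{e(e-1)}2+\frac N2\Big(\frac Ne-1\Big).
\end{equation}
This is convex in $e$, and it is at most $N^2/4$ at $e=2$ and at $e=N/2$. So \eqref{gap} holds.

Now let $e=N$. The generic fibre of $\T$ is the traceless part of $\mathbb E$. We use an analogue of Castelnuovo's argument, based on the linear Kneser theorem \cite{HLX}. It says that nonzero $\F$-subspaces $X_1,X_2$ of a finite separable extension satisfy
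\begin{equation}
\dim X_1X_2\ge\dim X_1+\dim X_2-\dim\mathbb H,
\end{equation}
where $X_1X_2$ is the span of the products and $\mathbb H$ is the subfield stabilizing it.

Let $X$ be the span of $1,v,w$. Suppose $X^{k+1}\ne\mathbb E$, and let $\mathbb H$ be its stabilizer. Taking $X_1=X^k\mathbb H$ and $X_2=X\mathbb H$ gives
\begin{equation}
\dim X^{k+1}-\dim X^k\ge\dim X\mathbb H-\dim\mathbb H .
\end{equation}
If $\mathbb H=\F$, the right side is two. Otherwise $\dim\mathbb H\geq2$. Since $X$ generates $\mathbb E$ and $\mathbb H\ne\mathbb E$, we have $X\not\subset\mathbb H$, so the right side is at least $\dim\mathbb H$.

Hence $\dim X^k\ge\min(N,2k+1)$. So $\T$ has a generic basis of traceless parts of monomials in $v,w$, of degrees at most $1,1,2,2,3,3,\dots$. The first $N-1$ of these numbers add up to $\lfloor N^2/4\rfloor$. Since $\ell_2\le\ell_1$, \eqref{crude} again gives \eqref{gap}.

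For sharpness, let $\Sigma'$ be the double cover $w^2=s$, where $s\in H^0(L_2^2)$ has simple zeros. For even $N$ consider the curves
\begin{equation}
v^{N/2}+\sum_{k=2}^{N/2}\phi_kv^{N/2-k}=0,\qquad \phi_k\in H^0(\Sigma',L_1^k).
\end{equation}
By Riemann--Roch they form a family of dimension $\ell_1N^2/4+O(N)$.

For large $N$ the family contains an irreducible curve $v^{N/2}=\phi$, where $\phi$ has a simple zero. So its general member is reduced and irreducible. Such a member is not planar, because $v\notin\F(w)$. This proves Theorem 3.

\subsection{Massless punctures of both types}

Let $L_1L_2=K(D_1+D_2)$, where $D_1,D_2$ are disjoint sets of points, not both empty, and $\ell_1\ge\max(\ell_2,1)$. Require all Casimirs of $\Phi_i$ to vanish on $D_i$. Call the resulting moduli space $B_N^0$, and put
\begin{equation}
e_i(N)=\sum_{k=2}^Nh^0\big(L_i^k(-D_i)\big),\qquad e(N)=\max\big(e_1(N),e_2(N)\big).
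\end{equation}

\noindent\textbf{Corollary.} {\it Fix $\Sigma$, $L_i$ and $D_i$. For all sufficiently large $N$, $\dim B_N^0=e(N)$, and every branch of this dimension is $w=0$ or $v=0$.}

\medskip
The loci $w=0$ and $v=0$ have dimensions $e_1(N)$ and $e_2(N)$. So a largest branch $B'$ has dimension at least $e(N)=\ell_1N^2/2+O(N)$.

Let the distinct components of its general curve have degrees $N_1\ge N_2\ge\cdots$. Translate each component by its centre of mass, which lies in $H^0(L_1\oplus L_2)$. This makes it traceless and preserves the conditions at the punctures.

By \eqref{crude}, the $i$th component has at most $\ell_1N_i^2/2+O(N_i)$ moduli. Thus
\begin{equation}
N_1N\ge\sum_iN_i^2\ge N^2-O(N).
\end{equation}
So $N-N_1$ is bounded, and the other components contribute only $O(1)$ moduli.

By Theorem 3, the translated large component lies in a line subbundle $M$. Some power of $M$ has a nonzero section, so $\deg M\ge0$. Such subbundles form a bounded family, and the curves in $M$ have at most $N^2\deg M/2+O(N)$ moduli. Therefore $\deg M=\ell_1$.

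This leaves $M=L_1$, $M=L_2$, or the graph of an isomorphism $L_1\cong L_2$. On a graph, the Casimirs must vanish on all of $D_1+D_2$. For large $N$ this gives fewer than $e(N_1)$ moduli, even including the choice of the graph.

In all cases $\dim B'\le e(N_1)+O(1)$. Since $e(N)-e(N-1)\to\infty$, we must have $N_1=N$. Then $M$ is $L_1$ or $L_2$, which proves the corollary.

\section{Conclusion}

For every simple Lie algebra, the constraints of the $\mathcal N=1$ curve become a linear problem on the normalized cameral cover of one Higgs field. The bundle $\T$ and its dual govern the second field and the deformations of the first. Comparing the two determines the dimension of the moduli space and its largest branches.

Our statements concern $B$ as a variety, so they do not detect nilpotent elements of the chiral ring. Its interpretation as a space of vacua is the proposal of \cite{XY,Xie}. We have set the third scalar to zero and assumed that the normal bundle splits, and appendix \ref{appA} does not address stability.

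For non-isomorphic bundles of equal degree with $(d_2-2)\ell_1\le4$, we have only $a\le\dim B$ and the upper bound \eqref{master}. General punctures with fixed polar data at finite rank also remain open. Theorem 1 still applies there, and the boundary conditions have to be imposed inside \eqref{fibre}.

\appendix

\section{Constructing the Higgs fields}\label{appA}

Let $G$ be a connected group with Lie algebra $\g$, and let $f\in B$. Trivialize $L_1,L_2$ at the generic point. The $W$-orbit of $(v,w)$ is Galois stable, so its $G$-orbit in $\g\oplus\g$ is a homogeneous space defined over $\F$.

Every homogeneous space of a linear algebraic group over $\F$ has a rational point, by the theorems of Tsen, Steinberg and Springer \cite[III.2]{Serre}. So there are commuting semisimple elements $X_1,X_2\in\g(\F)$ with invariants $f$. They define Higgs fields on the trivial bundle, with finitely many poles.

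At a pole, trivialize $L_1,L_2$ locally and work over $k=\mathbb C((z))$. The $X_i$ lie in the Lie algebra of a maximal $k$-torus, which splits over some $k'=\mathbb C((z^{1/e}))$. Their eigenvalues are integral. So they lie in the parahoric subalgebra of $\g(k')$ attached to any point in the apartment of this torus.

The finite Galois group fixes a point of that apartment. For a tamely ramified extension, such a point belongs to the building over $k$ \cite{Prasad}. The invariants of its parahoric subalgebra form the corresponding parahoric subalgebra of $\g(k)$ \cite[Proposition 1.4.1]{Adler}.

The images of $X_1,X_2$ in the reductive quotient commute, so they lie in a common Borel subalgebra. Hence $X_1,X_2$ lie in a common Iwahori subalgebra, and one element of $G(k)$ conjugates both into $\g[[z]]$.

Using these elements as transition functions at the poles \cite{BL} gives a $G$-bundle with holomorphic commuting Higgs fields whose invariants are $f$.

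\section{The $SU(N)$ Maldacena--Nunez theory in genus two}\label{appB}

Here $L_1=L_2=L$ has degree one, $L^2=K$, and $r=N-1\geq2$. We have $b=3$, $a_1=2$, and $a_j=j$ for $j\ge2$. Suppose that $\dim B'\ge a+2$.

Then $v\ne0$, and \eqref{master} forces $1,2\in R$. It also forces $W_0$ to be trivial, since otherwise some $j\ge3$ would have $k_j=2$ and positive deficit.

Thus $\T$ is the traceless part of the direct image of $\mathcal O_S$, where $S$ is the normalized spectral curve of $\Phi_1$. The element $v$ generates the algebra of meromorphic functions on $S$ over $\F$.

Let $X$ be the $\F$-span of $1$ and $H^0(L\otimes\T)$. The spaces $X+vX+\dots+v^kX$ increase strictly until they fill this algebra. So $\T/\Sb$ has a generic basis of traceless parts of products $v^ks$, with $s\in H^0(L\otimes\T)$, in which the $i$th member has $1\le k\le i$.

Since $h^0(L^{k+2})=k+1$, inequality \eqref{count} gives
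\begin{equation}
4+\sum_{j=2}^rj=a+2\le3\rho+\sum_{j=2}^{r-\rho+1}j .
\end{equation}
Hence
\begin{equation}
3\rho-4\ \ge\sum_{j=r-\rho+2}^rj\ \ge\ \frac{\rho(\rho+1)}2-1 .
\end{equation}
This is possible only for $\rho=r\in\{2,3\}$, and then $a+2=3r$.

Put $E=L\otimes\T$. By \eqref{fibre}, \eqref{tangent} and Serre duality,
\begin{equation}
3r\le h^0(E)+h^1(E)=2h^0(E)-\deg E+r .
\end{equation}
Choose $x\in\Sigma$ such that $L(-x)$ is not torsion. Its pullback to $C$ has no sections, so neither does $E(-x)$. Thus $h^0(E)\le r$, and so $\deg E\le0$. Since $E$ is generically generated by sections, it is trivial. Therefore $\T\cong(L^{-1})^{\oplus r}$.

The traceless part of the multiplication map $\T\otimes\T\to\mathcal O\oplus\T$ now has coefficients in $H^0(L)$. This space has dimension at most one, so all these coefficients vanish at some point.

In the fibre algebra at that point, the product of traceless elements $s,s'$ is a scalar $\beta(s,s')$. Associativity gives $\beta(s,s')s''=\beta(s',s'')s$, and $r\ge2$ forces $\beta=0$.

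The fibre algebra is therefore local, with a square-zero maximal ideal of dimension $r\ge2$. But $S$ is smooth, so every fibre algebra is a product of algebras $\mathbb C[\zeta]/(\zeta^e)$. This contradiction proves $\dim B=a+1$.

\end{document}
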